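\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{stmaryrd}
\usepackage{tikz-cd}
\usepackage[left=1.2in,right=1.2in,top=2.4cm,bottom=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bV}{\mathbb V}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
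\newcommand{\two}{\mathbf 2}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Iso}{\Sigma\mathrm{Iso}}
\newcommand{\Eadj}{E_{\mathrm{adj}}}
\newcommand{\dblcat}{\mathrm{DblCat}}
\newcommand{\greg}{\mathrm{DblCat}_{\mathrm{greg}}}
\newcommand{\vto}{\nrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{Double categorical equivalences via quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
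Moser, Sarazola, and Verdugo proved that every model structure on double categories with the canonical trivial fibrations is a left proper localization of Campbell's gregarious model structure, and gave a recipe that produces exactly the cofibrantly generated ones. We give a short proof of these results, including the existence of the gregarious model structure. A canonical trivial fibration is a composite of two quotient maps of an elementary kind, and it follows that these trivial fibrations are stable under pushout along cofibrations. This stability then implies the $2$-out-of-$3$ property and the model category axioms, without the construction of a path object. The recipe is a case of left Bousfield localization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A double category, in the sense of Ehresmann \cite{Ehr}, has horizontal and vertical morphisms on a common set of objects, together with squares relating them. The two directions leave room for many notions of equivalence, and the category $\dblcat$ of small strict double categories carries correspondingly many model structures; see for instance \cite{FPP,whi}. There is, however, an evident notion of \emph{surjective} equivalence. A double functor is a \emph{canonical trivial fibration} if it is surjective on objects, full on horizontal and on vertical morphisms, and fully faithful on squares.

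Moser, Sarazola, and Verdugo \cite{MSV} determined the model structures having these trivial fibrations. The purpose of this paper is to give a simpler proof of their three main theorems, which we now recall.

\subsection*{The smallest notion of equivalence}

Campbell \cite{Camp} introduced the \emph{gregarious model structure} on $\dblcat$, in which the trivial fibrations are the canonical ones and all objects are fibrant. We reprove its existence in Theorem~\ref{thm:greg}. The first result says that its weak equivalences, the \emph{gregarious double equivalences}, form the smallest class compatible with these trivial fibrations.

\begin{theoremA}[Theorems~\ref{thm:proper}, \ref{thm:loc} and~\ref{thm:all}]\label{A}
Let $\cM$ be a model structure on $\dblcat$ with the canonical trivial fibrations. Then $\cM$ is left proper and is a localization of the gregarious model structure. Between fibrant objects of $\cM$, the two structures have the same weak equivalences and the same fibrations. If $\cM$ is cofibrantly generated, it is a left Bousfield localization of the gregarious model structure.
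\end{theoremA}

\subsection*{The recipe for model structures}

Let $\cJ$ be a set of cofibrations with cofibrant domains that contains the three generating gregarious trivial cofibrations. The two classes of the weak factorization system generated by $\cJ$ are called \emph{anodyne extensions} and \emph{naive fibrations}, and $\bA$ is \emph{naive fibrant} if its map to the terminal object is a naive fibration. The following conditions are equivalent (Proposition~\ref{prop:conditions}):
\begin{enumerate}[label=(\roman*)]
\item anodyne extensions between naive fibrant objects are gregarious double equivalences;
\item gregarious fibrations between naive fibrant objects are naive fibrations;
\item each naive fibrant $\bA$ has a path object $\bP$ for which $\bP\to\bA\times\bA$ is a naive fibration.
\end{enumerate}

\begin{theoremA}[Theorem~\ref{thm:recipe}]\label{B}
If $\cJ$ satisfies these conditions, then $\dblcat$ has a cofibrantly generated model structure with the canonical trivial fibrations and with the naive fibrant objects as its fibrant objects. Its weak equivalences and fibrations between fibrant objects are the gregarious ones.
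\end{theoremA}

\begin{theoremA}[Theorem~\ref{thm:all}]\label{C}
Every cofibrantly generated model structure on $\dblcat$ with the canonical trivial fibrations arises from such a set $\cJ$.
\end{theoremA}

\subsection*{The proof}

Following Lack's treatment of $2$-categories \cite{Lack02}, the authors of \cite{MSV} obtain left properness from the following statement:
\begin{center}
\emph{canonical trivial fibrations are stable under pushout along cofibrations.}
\end{center}
They prove it using presentations of pushouts by free double categories and congruences \cite{FPP}. They then compare $\dblcat$ with Lack's model structure along four right adjoints to obtain the $2$-out-of-$6$ property and accessibility. They build path objects from the Gray tensor product and a retraction defined by a pasting of companion squares. Finally, they apply the recognition theorem of \cite{GMSV} twice.

We also start from the displayed statement, but prove it differently and draw more from it.
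\begin{enumerate}[leftmargin=0.8cm]
\item A canonical trivial fibration is a composite of two quotient maps, one for each direction. Each divides out a groupoid of squares with at most one arrow between any two objects. To push out a quotient it suffices to extend this groupoid, so we never need to describe the squares of a pushout (Section~\ref{sec:proper}).
\item Composition with a canonical trivial fibration, on either side, preserves and reflects gregarious double equivalences. One pushout extends this to sections of canonical trivial fibrations. This gives $2$-out-of-$3$ and the gregarious model structure (Section~\ref{sec:greg}).
\item Condition (ii), applied to the matching maps of a simplicial resolution, shows that naive fibrant objects are $\cJ$-local. The model structure of Theorem~\ref{B} is therefore the left Bousfield localization at $\cJ$ (Section~\ref{sec:recipe}).
\end{enumerate}
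No result of \cite{MSV} or \cite{GMSV} is used. The external inputs are standard model category theory, including the existence theorem for Bousfield localizations that \cite{MSV} also uses, and two facts about the free adjoint equivalence. They are stated in Sections~\ref{sec:model} and~\ref{sec:double}. We do not revisit the examples or the monoidality criteria of \cite{MSV}.

Several ingredients have precedents. The quotients in (1) are modeled on the quotient of a groupoid by a normal subgroupoid \cite{Higgins}. The closest work to (2) is that of Isaev \cite{Isaev}, who reduces the existence of a model structure with all objects fibrant to a cancellation property, and verifies that property using path or cylinder objects. Lemma~\ref{lem:section} obtains such a property from pushouts instead. Stability under pushouts is also used to construct left proper model structures in \cite[\S A.2.6]{HTT}, where $2$-out-of-$3$ is a hypothesis. Step (3) adapts the usual description of local objects by lifting properties \cite[Chapter~4]{Hirsch}. Prescribing fibrant objects through anodyne extensions goes back to Cisinski and Joyal; see \cite{Cis,Stan}.

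\section{Preliminaries: model categories}\label{sec:model}

We state the tools we need for recognizing and localizing model structures. Our general references are \cite{Hovey,Hirsch}.

\subsection{Recognition}

For a set $\cI$ of maps in a locally presentable category, $\inj(\cI)$ is the class of maps with the right lifting property against $\cI$, and $\cof(\cI)$ is the class with the left lifting property against $\inj(\cI)$. A \emph{relative $\cI$-cell complex} is a transfinite composite of pushouts of maps in $\cI$. By the small object argument, every map is a relative $\cI$-cell complex followed by a map in $\inj(\cI)$. Consequently, a map in $\cof(\cI)$ is a retract, under its domain, of a relative $\cI$-cell complex.

The next result is due to Kan; see \cite[Theorem 2.1.19]{Hovey}.

\begin{theorem}\label{thm:kan}
Let $\cI$ and $\cJ$ be sets of maps in a locally presentable category. Let $\cW$ be a class of maps that contains the identities, satisfies $2$-out-of-$3$, and is closed under retracts. Suppose that relative $\cJ$-cell complexes lie in $\cW\cap\cof(\cI)$ and that $\inj(\cI)=\cW\cap\inj(\cJ)$. Then $\cW$ is the class of weak equivalences of a model structure with generating cofibrations $\cI$ and generating trivial cofibrations $\cJ$.
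\end{theorem}

\subsection{Localization}\label{subsec:loc}

As in \cite{MSV}, a \emph{localization} of a model category $\cM$ is a model structure $\cM'$ with the same trivial fibrations such that $\id\colon\cM\to\cM'$ is left Quillen and the derived counit is a weak equivalence. The last condition follows from the others, since the derived counit is a cofibrant replacement and can be taken to be a trivial fibration.

Let $S$ be a set of maps in $\cM$. A fibrant object $X$ is \emph{$S$-local} if the derived hom $\mathbb R\Hom(-,X)$ sends the maps of $S$ to weak homotopy equivalences. A map is an \emph{$S$-local equivalence} if it is sent to a weak homotopy equivalence by $\mathbb R\Hom(-,X)$ for all $S$-local $X$. The following theorem is due to Smith; see \cite[Theorem 4.7]{Bar}.

\begin{theorem}\label{thm:smith}
If $\cM$ is left proper and combinatorial, there is a combinatorial model structure $L_S\cM$ with the cofibrations of $\cM$, whose weak equivalences are the $S$-local equivalences and whose fibrant objects are the $S$-local objects. It is called the \emph{left Bousfield localization} of $\cM$ at $S$.
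\end{theorem}

We compute derived homs by resolutions \cite[Chapter 5]{Hovey}. A fibrant object $X$ has a \emph{simplicial resolution}: a Reedy fibrant simplicial object $X_\bullet$ with $X_0=X$ whose structure maps are weak equivalences. For a simplicial set $K$, put $X^K=\lim_{\Delta^n\to K}X_n$. Reedy fibrancy says that the matching maps $m_n\colon X_n\to X^{\partial\Delta^n}$ are fibrations. We use two standard facts.
\begin{enumerate}[label=(r\arabic*)]
\item If $K\subseteq L$ are finite, then $X^L\to X^K$ is a composite of pullbacks of matching maps, with one $m_k$ for each nondegenerate $k$-simplex of $L$ not in $K$.
\item Maps $K\to\Hom(A,X_\bullet)$ correspond naturally to maps $A\to X^K$. For cofibrant $A$, the simplicial set $\Hom(A,X_\bullet)$ models $\mathbb R\Hom(A,X)$, naturally in $A$.
\end{enumerate}

\section{Preliminaries: double categories}\label{sec:double}

We fix notation in Section~\ref{subsec:notation} and describe the free gregarious adjoint equivalence in Section~\ref{subsec:interval}.

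\subsection{Conventions}\label{subsec:notation}

The category $\dblcat$ is locally finitely presentable. We write $a\to b$ for horizontal and $a\vto b$ for vertical morphisms. \emph{Transposition} exchanges the two directions. Two parallel horizontal morphisms are \emph{isomorphic} if they are related by a vertically invertible square with identity vertical sides; the transposed definition applies to vertical morphisms. A double functor is \emph{fully faithful on squares} if it is bijective on the squares with any given boundary.

\begin{notation}
For a double category $\bA$, let $\bA_0$ be the category of objects and horizontal morphisms. Let $\bA_1$ be the category whose objects are the vertical morphisms and whose morphisms are the squares, composed horizontally. The identity of $u$ in $\bA_1$ is written $\id_u$. Then $\bA$ is a category internal to $\mathrm{Cat}$, with top and bottom functors $\bA_1\rightrightarrows\bA_0$, a unit $\bA_0\to\bA_1$, and vertical composition
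\[ \bA_2=\bA_1\times_{\bA_0}\bA_1\longrightarrow\bA_1. \]
We write $\Ver\,\bA$ for the category of objects and vertical morphisms.
\end{notation}

\begin{rem}\label{rem:ver}
The functor $\Ver\colon\dblcat\to\mathrm{Cat}$ preserves colimits. Indeed, it has a right adjoint, which equips a category with one horizontal morphism for each ordered pair of objects and one square for each boundary.
\end{rem}

\subsection{Gregarious equivalences}\label{subsec:interval}

A $2$-category $\cC$ gives double categories $\bH\cC$, $\bV\cC$, and $\Sq\,\cC$. The morphisms of $\cC$ are placed in the horizontal direction, the vertical direction, and both directions, respectively, and the squares are the $2$-cells of $\cC$. We write $\one$ for the terminal double category, $\two$ for the free arrow, $\Iso$ for the $2$-category free on an invertible $2$-cell, and $\Eadj$ for the one free on an adjoint equivalence. Put $\bE=\Sq\,\Eadj$.

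The underlying category of $\Eadj$ is free on the graph $0\rightleftarrows1$, and $\Eadj$ is biequivalent to the terminal $2$-category \cite{Lack04}. Thus there is exactly one $2$-cell between any two parallel morphisms. It follows that \emph{$\bE_0$ and $\Ver\,\bE$ are free on $0\rightleftarrows1$, and each boundary in $\bE$ has exactly one square}.

The functor $\Sq$ has a right adjoint, which sends $\bA$ to the $2$-category of its objects and companion pairs \cite[Theorem 1.7]{GP}. An equivalence in this $2$-category is called a \emph{gregarious equivalence}. Since equivalences extend to adjoint equivalences, there is a gregarious equivalence from $a$ to $b$ if and only if some double functor $\bE\to\bA$ sends $0$ to $a$ and $1$ to $b$. We then write $a\simeq b$. Only the description in terms of $\bE$ is used below.

\section{Left properness}\label{sec:proper}

Here we show that canonical trivial fibrations are stable under pushout along cofibrations. After introducing the cofibrations in Section~\ref{subsec:cof}, we reduce the claim to a special case in Section~\ref{subsec:proper}, and treat that case in Section~\ref{subsec:quot}.

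\subsection{Canonical cofibrations and trivial fibrations}\label{subsec:cof}

\begin{notation}
Let $\cT$ be the class of canonical trivial fibrations. Let $\bS=\bH\two\times\bV\two$ be the double category free on a square, and $\partial\bS$ its boundary. Let $\cI$ consist of the maps
\[ \emptyset\to\one,\qquad \one\sqcup\one\to\bH\two,\qquad \one\sqcup\one\to\bV\two,\qquad \partial\bS\to\bS,\qquad \bS\sqcup_{\partial\bS}\bS\to\bS. \]
Unwinding the lifting properties gives $\cT=\inj(\cI)$. From now on, \emph{cofibration} means a map in $\cof(\cI)$. The domains of the five maps are cofibrant, and both $\cI$ and $\cT$ are invariant under transposition.
\end{notation}

\begin{lem}\label{lem:cancel}
If $P$ and $QP$ are in $\cT$, then so is $Q$.
\end{lem}

\begin{proof}
Consider a lifting problem of a map in $\cI$ against $Q$. Its top map has cofibrant domain, so it lifts along $P$. Solve the resulting problem against $QP$ and compose the solution with $P$.
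\end{proof}

\subsection{Left properness}\label{subsec:proper}

\begin{defn}
A \emph{collapse} is a canonical trivial fibration that is faithful on horizontal morphisms.
\end{defn}

\begin{lem}\label{lem:key}
The pushout of a collapse along a relative $\cI$-cell complex is a collapse.
\end{lem}

We postpone the proof and first derive the consequences.

\begin{prop}\label{prop:pushout}
The pushout of a map in $\cT$ along a cofibration is in $\cT$.
\end{prop}

\begin{proof}
Let $P\colon\bA\to\bB$ be in $\cT$. Define $\bA'$ to have the objects and vertical morphisms of $\bA$. Its horizontal morphisms $a\to b$ are the horizontal morphisms $Pa\to Pb$ of $\bB$. Its squares with top $f$, bottom $g$, and sides $u,v$ are the squares of $\bB$ with top $f$, bottom $g$, and sides $Pu,Pv$. Then $P$ factors as
\[ \bA\longrightarrow\bA'\longrightarrow\bB. \]
Both maps are in $\cT$. The first is faithful on vertical morphisms, so it is the transpose of a collapse, and the second is a collapse.

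Relative $\cI$-cell complexes are stable under pushout. Lemma~\ref{lem:key} and its transpose therefore show that the pushout of $P$ along such a complex is a composite of two maps in $\cT$. The pushout of $P$ along an arbitrary cofibration is a retract of one of these.
\end{proof}

The next deduction is the one in \cite{Lack02,MSV}.

\begin{theorem}\label{thm:proper}
A model structure on $\dblcat$ with trivial fibrations $\cT$ is left proper.
\end{theorem}

\begin{proof}
Write a weak equivalence as a trivial cofibration followed by a map $P\in\cT$. Its pushout along a cofibration is a trivial cofibration followed by a pushout of $P$ along a cofibration. The latter map is in $\cT$ by Proposition~\ref{prop:pushout}.
\end{proof}

\subsection{Collapses as quotients}\label{subsec:quot}

We begin with ordinary categories. Call a subgroupoid $N$ of a category $\cK$ \emph{thin} if it contains all objects and has at most one morphism from any object to any other (or to itself). Define $\cK/N$ by identifying objects that are isomorphic in $N$, and identifying $f$ with $yfx$ for $x,y\in N$. By thinness, a class of morphisms has exactly one representative between any chosen representatives of its source and target. Composing such representatives makes $\cK/N$ a category, and the functor $\cK\to\cK/N$ is surjective on objects and fully faithful. It is universal among functors sending $N$ to identities.

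Conversely, let $\cK\to\cL$ be surjective on objects and fully faithful. Then the preimage $N$ of the identities is a thin subgroupoid, and the induced functor $\cK/N\to\cL$ is an isomorphism.

\begin{defn}
A \emph{kernel} in a double category $\bA$ is a double subcategory $\bN$ such that:
\begin{enumerate}[label=(k\arabic*)]
\item $\bN_0\subseteq\bA_0$ and $\bN_1\subseteq\bA_1$ are thin subgroupoids;
\item for each $u\colon a\vto c$ in $\bA$ and all $x\colon a\to a'$ and $y\colon c\to c'$ in $\bN_0$, some square of $\bN$ has left side $u$, top $x$, and bottom $y$.
\end{enumerate}
A double functor \emph{kills} $\bN$ if it sends each square of $\bN$ to a square of the form $\id_u$. It then also sends each morphism of $\bN_0$ to an identity.
\end{defn}

\begin{lem}\label{lem:quot}
For each kernel $\bN$ in $\bA$ there is a collapse $\bA\to\bA/\bN$ that is universal among double functors killing $\bN$. Up to isomorphism, every collapse has this form.
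\end{lem}

\begin{proof}
Let $q_i\colon\bA_i\to\bB_i=\bA_i/\bN_i$ be the quotient functors, for $i=0,1$. The top, bottom, and unit functors descend to the quotients. By (k2), an object of $\bB_1$ has a representative between any chosen representatives of its two endpoints. Hence
\[ q_2\colon\bA_2\longrightarrow\bB_2=\bB_1\times_{\bB_0}\bB_1 \]
is surjective on objects. It is fully faithful because $q_0$ and $q_1$ are, and the preimage of the identities is $\bN_2$. Thus $\bB_2\cong\bA_2/\bN_2$. Vertical composition maps $\bN_2$ into $\bN_1$, so it descends to a functor $\bB_2\to\bB_1$. Composable triples lift to $\bA$ for the same reason as pairs, so the axioms of an internal category pass from $\bA$ to $\bB$. The universal property of $q\colon\bA\to\bB$ follows from those of $q_0$, $q_1$, and $q_2$.

We have seen that $q$ is surjective on objects, fully faithful on horizontal morphisms, and full on vertical morphisms. Fix a boundary in $\bA$ with sides $u,v$ and a square of $\bB$ filling its image. This square has a unique lift $u\to v$ along $q_1$. The lift has the prescribed top and bottom because $q_0$ is faithful. So $q$ is a collapse.

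Conversely, let $P\colon\bA\to\bB$ be a collapse. Then $P_0$ is surjective on objects and fully faithful. So is $P_1$: the top and bottom of a square $Pu\to Pv$ lift uniquely, and then so does the square. The preimages of the identities under $P_0$ and $P_1$ form a double subcategory $\bN$ satisfying (k1). For (k2), choose $u'\colon a'\vto c'$ with $Pu'=Pu$, and lift $\id_{Pu}$ to a square with sides $u,u'$, top $x$, and bottom $y$. The induced map $\bA/\bN\to\bB$ is an isomorphism, as it is one in degrees $0$ and $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $I\colon\bA\to\bC$ be a relative $\cI$-cell complex, and write the given collapse as $\bA\to\bA/\bN$. On vertical categories, the first map of $\cI$ adds an object, the third adds an arrow, and the others are isomorphisms. By Remark~\ref{rem:ver}, $\Ver\,\bC$ is therefore obtained from $\Ver\,\bA$ by freely adjoining a set of objects and a set $G$ of arrows.

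Adding the new objects to $\bA$ and $\bN$ as a discrete summand does not change the pushout. We may thus assume that $I$ is the identity on objects and that each vertical morphism of $\bC$ is uniquely a composite
\begin{equation}\label{eq:word}
u_0\,;\,w_1\,;\,u_1\,;\,\cdots\,;\,w_n\,;\,u_n
\qquad(n\geq0,\ u_i\in\Ver\,\bA,\ w_i\in G).
\end{equation}
Here semicolons denote vertical composition from top to bottom, and the $u_i$ may be identities. Note that $I$ is injective on $\bN_0$, by thinness.

Define $\bN'\subseteq\bC$ to have all objects and vertical morphisms, the horizontal morphisms $I(\bN_0)$, and as squares all well-defined \emph{columns}
\begin{equation}\label{eq:column}
I\nu_0\,;\,\id_{w_1}\,;\,I\nu_1\,;\,\cdots\,;\,\id_{w_n}\,;\,I\nu_n
\qquad(n\geq0,\ \nu_i\in\bN_1,\ w_i\in G).
\end{equation}
By uniqueness in \eqref{eq:word}, the left side of a column determines the $w_i$ and the left side of each $\nu_i$. The same holds on the right. We check that $\bN'$ is a kernel.

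\emph{Composition.} To compose two columns vertically, compose the last $\nu$ of the first with the first $\nu$ of the second. They are composable in $\bN$ because $I$ is injective on $\bN_0$. Two horizontally composable columns have the same $w_i$ and horizontally composable entries $\nu_i$, so they compose row by row, by interchange. Identity squares in both directions are columns.

\emph{Condition (k1).} The subgroupoid $I(\bN_0)$ is thin because $I$ is the identity on objects. A column has a horizontal inverse, obtained by inverting each $\nu_i$. Its two sides determine the sides of each $\nu_i$, and hence determine $\nu_i$, since $\bN_1$ is thin.

\emph{Condition (k2).} Take a vertical morphism \eqref{eq:word} and morphisms $x,y\in\bN_0$ out of its endpoints. If $n=0$, apply (k2) for $\bN$. Otherwise, use (k2) for $\bN$ to choose $\nu_0$ with left side $u_0$, top $x$, and identity bottom, and $\nu_n$ with left side $u_n$, identity top, and bottom $y$. Put $\nu_i=\id_{u_i}$ for $0<i<n$. The resulting column is as required.

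Finally, \eqref{eq:column} shows that a double functor $F$ out of $\bC$ kills $\bN'$ if and only if $FI$ kills $\bN$. By Lemma~\ref{lem:quot}, the collapse $\bC\to\bC/\bN'$ is therefore the pushout of $\bA\to\bA/\bN$ along $I$.
\end{proof}

\section{The gregarious model structure and its localizations}\label{sec:greg}

We recall the gregarious classes of maps in Section~\ref{subsec:classes} and deduce the model structure from Proposition~\ref{prop:pushout} in Section~\ref{subsec:exist}. In Section~\ref{subsec:minimal} we compare it with the other model structures having trivial fibrations $\cT$.

\subsection{Gregarious fibrations and double equivalences}\label{subsec:classes}

\begin{defn}
Let $\cJ_0$ consist of the inclusions
\[ \one\xrightarrow{\ 0\ }\bE,\qquad \bH\two\to\bH\Iso,\qquad \bV\two\to\bV\Iso. \]
A \emph{gregarious fibration} is a map in $\inj(\cJ_0)$.
\end{defn}

\begin{defn}
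A double functor $F\colon\bA\to\bB$ is a \emph{gregarious double equivalence} if:
\begin{enumerate}[label=(g\arabic*)]
\item each object $b$ of $\bB$ satisfies $Fa\simeq b$ for some object $a$ of $\bA$;
\item each horizontal morphism $Fa\to Fa'$ is isomorphic to $Ff$ for some $f\colon a\to a'$;
\item each vertical morphism $Fa\vto Fa'$ is isomorphic to $Fu$ for some $u\colon a\vto a'$;
\item $F$ is fully faithful on squares.
\end{enumerate}
We write $\cW$ for the class of these maps.
\end{defn}

The class $\cW$ contains the identities. It is closed under retracts: for (g1)--(g3), solve the problem in the larger map and apply the retraction; for (g4), a retract of a bijection is a bijection.

\begin{lem}\label{lem:J0}
The inclusion $\one\sqcup\one\to\bE$ and the maps of $\cJ_0$ are cofibrations. Each map of $\cJ_0$ has a retraction in $\cT$.
\end{lem}

\begin{proof}
In each of these inclusions, the horizontal and vertical categories of the codomain are obtained by freely adding objects and arrows. To lift against a map in $\cT$, first lift these generators. Each square then has a unique lift, and uniqueness makes the result a double functor extending the given one. The retractions are $\bE\to\one$, $\bH\Iso\to\bH\two$, and $\bV\Iso\to\bV\two$. They are surjective on objects and full in both directions, and in all these double categories each boundary has exactly one square.
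\end{proof}

\begin{lem}\label{lem:fibwe}
A gregarious fibration in $\cW$ is in $\cT$.
\end{lem}

\begin{proof}
Lifting against the three maps of $\cJ_0$ turns (g1), (g2), and (g3) into surjectivity on objects, fullness on horizontal morphisms, and fullness on vertical morphisms, respectively. The remaining condition is (g4).
\end{proof}

\subsection{Existence of the model structure}\label{subsec:exist}

We first show that cell attachments along $\cJ_0$ can be undone by trivial fibrations.

\begin{lem}\label{lem:cell}
Every relative $\cJ_0$-cell complex has a retraction in $\cT$.
\end{lem}

\begin{proof}
Let $\bA\to\bB$ be in $\cJ_0$, with retraction $R\in\cT$, and let $F\colon\bA\to\bX$ be any map. Write
\[ R_{\bX}=(\id,FR)\colon\bX\sqcup_{\bA}\bB\longrightarrow\bX \]
for the induced retraction. It is the pushout of $R$ along $\bB\to\bX\sqcup_{\bA}\bB$, by cancellation of pushouts. If $F$ is a cofibration, then so is this last map, and $R_{\bX}\in\cT$ by Proposition~\ref{prop:pushout}.

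In general, factor $F$ as a cofibration $\bA\to\bY$ followed by $P\colon\bY\to\bX$ in $\cT$. We obtain a commutative square
\[
\begin{tikzcd}
\bY\sqcup_{\bA}\bB \arrow[r,"P'"] \arrow[d,"R_{\bY}"'] & \bX\sqcup_{\bA}\bB \arrow[d,"R_{\bX}"]\\
\bY \arrow[r,"P"'] & \bX.
\end{tikzcd}
\]
We have just seen that $R_{\bY}\in\cT$. The map $P'$ is the pushout of $P$ along the cofibration $\bY\to\bY\sqcup_{\bA}\bB$, so $P'\in\cT$. Lemma~\ref{lem:cancel} now gives $R_{\bX}\in\cT$.

For a transfinite composite $\bX^0\to\bX^1\to\cdots$ of such attachments, we construct compatible retractions $\bX^\alpha\to\bX^0$ in $\cT$ by induction. At a successor we compose with the retraction just found. At a limit we take the map induced on the colimit. It is in $\cT$ because the domains of $\cI$ are finitely presentable, so every lifting problem factors through an earlier stage.
\end{proof}

The following notion will give us the $2$-out-of-$3$ property.

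\begin{defn}
A double functor $K$ is \emph{neutral} if
\[ KF\in\cW\iff F\in\cW \qquad\text{and}\qquad FK\in\cW\iff F\in\cW \]
whenever the composite in question is defined.
\end{defn}

Neutral maps are closed under composition. Taking $F=\id$ shows that they lie in $\cW$.

\begin{lem}\label{lem:Tneutral}
Every map $P\colon\bX\to\bY$ in $\cT$ is neutral.
\end{lem}

\begin{proof}
Let $F\colon\bA\to\bX$. We compare each condition for $F$ and $PF$.
\begin{itemize}[leftmargin=0.8cm]
\item If $F$ satisfies (g1), so does $PF$, since $P$ is surjective on objects. Conversely, a map $\bE\to\bY$ witnessing $PFa\simeq Px$ lifts to one witnessing $Fa\simeq x$, since $\one\sqcup\one\to\bE$ is a cofibration.
\item Every horizontal morphism $PFa\to PFa'$ is $Pg$ for some $g\colon Fa\to Fa'$. Moreover, $Pg\cong PFf$ if and only if $g\cong Ff$, as $P$ is fully faithful on squares. This settles (g2), and (g3) is its transpose.
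\item Condition (g4) holds for $F$ if and only if it holds for $PF$, since it holds for $P$.
\end{itemize}

Now let $F\colon\bY\to\bB$. The maps $F$ and $FP$ have the same objects in their image, which settles (g1). Every pair of objects of $\bY$ has the form $(Px,Px')$, and $P$ maps the morphisms from $x$ to $x'$ onto those from $Px$ to $Px'$, in either direction. This settles (g2) and (g3). Finally, every boundary in $\bY$ lifts to $\bX$, and $P$ is bijective on the squares filling any such lift. This settles (g4).
\end{proof}

\begin{lem}\label{lem:section}
Every section of a map in $\cT$ is neutral.
\end{lem}

\begin{proof}
Let $J\colon\bA\to\bB$ and $R\in\cT$ satisfy $RJ=\id$. As $R$ is neutral, $JF\in\cW$ if and only if $F=RJF\in\cW$.

For the other side, let $F\colon\bB\to\bX$. Factor $F=PI$ with $I$ a cofibration and $P\in\cT$, and form the pushout of $R$ along $I$:
\[
\begin{tikzcd}
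\bA \arrow[r,"J"] \arrow[dr,equal] & \bB \arrow[r,"I"] \arrow[d,"R"] & \bC \arrow[r,"P"] \arrow[d,"R'"] & \bX\\
& \bA \arrow[r,"I'"'] & \bC'. &
\end{tikzcd}
\]
By Proposition~\ref{prop:pushout} we have $R'\in\cT$, so $P$, $R$, and $R'$ are neutral. Since $R'I=I'R$ and $R'IJ=I'$, we get
\[ F\in\cW\iff I\in\cW\iff I'\in\cW\iff IJ\in\cW\iff FJ\in\cW. \qedhere \]
\end{proof}

\begin{theorem}\label{thm:greg}
There is a left proper combinatorial model structure $\greg$ on $\dblcat$ with weak equivalences $\cW$, trivial fibrations $\cT$, and generating trivial cofibrations $\cJ_0$. All of its objects are fibrant.
\end{theorem}

\begin{proof}
Relative $\cJ_0$-cell complexes are cofibrations by Lemma~\ref{lem:J0}. They are neutral by Lemmas~\ref{lem:cell} and~\ref{lem:section}, and so lie in $\cW$. Lemmas~\ref{lem:J0}, \ref{lem:fibwe}, and~\ref{lem:Tneutral} give $\cT=\cW\cap\inj(\cJ_0)$.

Let $F\in\cW$, and factor $F=PJ$ with $J$ a relative $\cJ_0$-cell complex and $P\in\inj(\cJ_0)$. Since $J$ is neutral, $P\in\cW$, and therefore $P\in\cT$. So $F$ is a composite of neutral maps. Thus \emph{every map in $\cW$ is neutral}, which is the $2$-out-of-$3$ property.

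Theorem~\ref{thm:kan} now gives the model structure, and it is left proper by Theorem~\ref{thm:proper}. Every object is fibrant because the maps of $\cJ_0$ have retractions.
\end{proof}

\subsection{Minimality}\label{subsec:minimal}

The following form of the retract argument will be used twice.

\begin{lem}\label{lem:retract}
Let $(\cL,\cR)$ be a weak factorization system on $\dblcat$ with $\cL\subseteq\cof(\cI)$. Call $\bA$ \emph{$\cR$-fibrant} if $\bA\to\one$ is in $\cR$. If the maps of $\cL$ between $\cR$-fibrant objects lie in $\cW$, then the gregarious fibrations between $\cR$-fibrant objects lie in $\cR$.
\end{lem}

\begin{proof}
Factor such a fibration as $P=QJ$ with $J\in\cL$ and $Q\in\cR$. The middle object is $\cR$-fibrant, so $J$ is a gregarious trivial cofibration. Then $J$ lifts against $P$, which exhibits $P$ as a retract of $Q$.
\end{proof}

\begin{theorem}\label{thm:loc}
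A model structure $\cM$ on $\dblcat$ with trivial fibrations $\cT$ is a localization of $\greg$, and its weak equivalences include $\cW$. A map between fibrant objects of $\cM$ is a weak equivalence, or a fibration, in $\cM$ if and only if it is one in $\greg$.
\end{theorem}

\begin{proof}
The two structures have the same cofibrations. By Lemma~\ref{lem:J0} and $2$-out-of-$3$, the maps of $\cJ_0$ are trivial cofibrations in $\cM$. Hence $\id\colon\greg\to\cM$ is left Quillen, and $\cM$ is a localization. In particular, fibrations of $\cM$ are gregarious fibrations. A map in $\cW$ is a gregarious trivial cofibration followed by a map in $\cT$, so it is a weak equivalence in $\cM$.

Conversely, the right Quillen functor $\id\colon\cM\to\greg$ preserves weak equivalences between fibrant objects, by Ken Brown's lemma \cite[Lemma 1.1.12]{Hovey}. Lemma~\ref{lem:retract}, applied to the trivial cofibrations and fibrations of $\cM$, then gives the claim about fibrations.
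\end{proof}

\section{Constructing the cofibrantly generated model structures}\label{sec:recipe}

We identify the recipe with left Bousfield localization in Section~\ref{subsec:recipe}, and show that it is exhaustive in Section~\ref{subsec:exhaustive}.

\subsection{The recipe}\label{subsec:recipe}

Fix a set $\cJ\supseteq\cJ_0$ of cofibrations with cofibrant domains. As in the introduction, the maps of $\cof(\cJ)$ are \emph{anodyne extensions} and those of $\inj(\cJ)$ are \emph{naive fibrations}. Note that $\cT\subseteq\inj(\cJ)$. A \emph{path object} for $\bA$ is a factorization $\bA\to\bP\to\bA\times\bA$ of the diagonal as a map in $\cW$ followed by a gregarious fibration. Path objects exist by Theorem~\ref{thm:greg}.

\begin{prop}\label{prop:conditions}
The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item anodyne extensions between naive fibrant objects lie in $\cW$;
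\item gregarious fibrations between naive fibrant objects are naive fibrations;
\item each naive fibrant $\bA$ has a path object for which $\bP\to\bA\times\bA$ is a naive fibration.
\end{enumerate}
When they hold, every path object of a naive fibrant object has the property in \textup{(iii)}.
\end{prop}

\begin{proof}
Lemma~\ref{lem:retract} shows that (i) implies (ii).

Assume (ii), and take any path object $\bP$ of a naive fibrant $\bA$. Either projection $\bP\to\bA$ is a gregarious fibration in $\cW$, so it lies in $\cT$. Thus $\bP$ is naive fibrant. So is $\bA\times\bA$, and (ii) applies to $\bP\to\bA\times\bA$. This proves (iii) and the last sentence.

That (iii) implies (i) is Quillen's path object argument \cite{Quillen}. Let $J\colon\bA\to\bB$ be an anodyne extension between naive fibrant objects. It has a retraction $R$, since $\bA$ is naive fibrant. Choose a path object $W\colon\bB\to\bP$ as in (iii), and a lift in the square
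\[
\begin{tikzcd}[column sep=large]
\bA \arrow[r,"WJ"] \arrow[d,"J"'] & \bP \arrow[d,"{(P_0,P_1)}"]\\
\bB \arrow[r,"{(JR,\,\id)}"'] \arrow[ur,dashed,"H"] & \bB\times\bB.
\end{tikzcd}
\]
We have $P_0,P_1\in\cW$ and $P_1H=\id$. So $H\in\cW$, and therefore $JR=P_0H\in\cW$. Since $J$ is a retract of $JR$, it lies in $\cW$.
\end{proof}

\begin{theorem}\label{thm:recipe}
Suppose that $\cJ$ satisfies the conditions of Proposition~\ref{prop:conditions}. Then $L_{\cJ}\greg$ is a cofibrantly generated model structure with trivial fibrations $\cT$, whose fibrant objects are the naive fibrant ones. Its weak equivalences and fibrations between fibrant objects are the gregarious ones.
\end{theorem}

\begin{proof}
The localization exists by Theorems~\ref{thm:smith} and~\ref{thm:greg}, and the last sentence follows from Theorem~\ref{thm:loc}. The maps of $\cJ$ are trivial cofibrations in it, so its fibrant objects are naive fibrant. It remains to show that a naive fibrant object $X$ is $\cJ$-local.

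Choose a simplicial resolution $X_\bullet$ of $X$ in $\greg$. We show by induction on $n\geq0$ that the matching map $m_n\colon X_n\to X^{\partial\Delta^n}$ is a naive fibration. By (r1), the map $X^{\partial\Delta^n}\to\one$ is a composite of pullbacks of maps $m_k$ with $k<n$. So $X^{\partial\Delta^n}$ is naive fibrant. The map $X_n\to X_0=X$ induced by a vertex is a weak equivalence, and it is a fibration by (r1). It therefore lies in $\cT$, and $X_n$ is naive fibrant as well. Condition (ii) now shows that the gregarious fibration $m_n$ is a naive fibration.

Let $\bA\to\bB$ be in $\cJ$. It lifts against every $m_n$. By (r2), this says that
\[ \Hom(\bB,X_\bullet)\longrightarrow\Hom(\bA,X_\bullet) \]
has the right lifting property against every $\partial\Delta^n\to\Delta^n$, so it is a trivial Kan fibration. As $\bA$ and $\bB$ are cofibrant, this is the map on derived homs. Hence $X$ is $\cJ$-local.
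\end{proof}

\subsection{The recipe is exhaustive}\label{subsec:exhaustive}

The last theorem proves Theorem~\ref{C} and completes the proof of Theorem~\ref{A}.

\begin{theorem}\label{thm:all}
Let $\cM$ be a cofibrantly generated model structure on $\dblcat$ with trivial fibrations $\cT$. Then $\cM=L_{\cJ}\greg$ for a set $\cJ$ satisfying the hypotheses of Theorem~\ref{thm:recipe}.
\end{theorem}

\begin{proof}
Let $J\colon\bA\to\bB$ be a generating trivial cofibration of $\cM$. Choose $\bA'\to\bA$ in $\cT$ with $\bA'$ cofibrant. Factor $\bA'\to\bB$ as a cofibration $J'\colon\bA'\to\bB'$ followed by a map in $\cT$. By $2$-out-of-$3$, $J'$ is a trivial cofibration of $\cM$.

The map $\bB'\to\bA\sqcup_{\bA'}\bB'$ is in $\cT$ by Proposition~\ref{prop:pushout}. So $\bA\sqcup_{\bA'}\bB'\to\bB$ is in $\cT$ by Lemma~\ref{lem:cancel}. Lifting the cofibration $J$ against this map exhibits $J$ as a retract of $\bA\to\bA\sqcup_{\bA'}\bB'$, which is a pushout of $J'$.

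Let $\cJ$ consist of $\cJ_0$ and all the maps $J'$. These are trivial cofibrations of $\cM$ with cofibrant domains, and we have shown that they generate the trivial cofibrations of $\cM$. The naive fibrations are thus the fibrations of $\cM$, and condition (ii) holds by Theorem~\ref{thm:loc}.

By Theorem~\ref{thm:recipe}, $\cM$ and $L_{\cJ}\greg$ have the same cofibrations and the same fibrant objects. Anodyne extensions are weak equivalences in both. Given a map $F\colon\bX\to\bY$, choose anodyne extensions $\bX\to\bX'$ and $\bY\to\bY'$ with naive fibrant codomains, and extend $F$ to $F'\colon\bX'\to\bY'$. By Theorem~\ref{thm:loc}, in either structure $F$ is a weak equivalence if and only if $F'\in\cW$. So the two structures coincide.
\end{proof}

\begin{rem}
Condition (iii) may be tested on any path object, so the proofs above did not need a particular one. The one chosen in \cite[\S6.1]{MSV} is $\llbracket\bE,\bA\rrbracket_{\mathrm{ps}}$, where $\llbracket-,-\rrbracket_{\mathrm{ps}}$ is the internal hom of B\"ohm's Gray tensor product $\otimes$ \cite{Bohm}. For completeness, we check that it is a path object. We use two published facts \cite[Lemma 7.3 and Theorem 7.8]{whi}: the natural map $\bX\otimes\bY\to\bX\times\bY$ is in $\cT$, and the pushout-product $J\,\square\,I$ of two cofibrations is a cofibration.

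Let $J\in\cJ_0$ have retraction $R\in\cT$. For every $\bX$ we have $R\times\bX\in\cT$, so $R\otimes\bX$ and $J\otimes\bX$ lie in $\cW$. Let $I\colon\bX\to\bY$ be a cofibration with cofibrant domain. Then $J\otimes\bX$ is a trivial cofibration, and $J\otimes\bY$ is a pushout of it followed by $J\,\square\,I$. So $J\,\square\,I$ is a trivial cofibration, and every $\bA$ lifts against it.

Taking $J$ to be $\one\to\bE$ and $I\in\cI$ shows by adjunction that $\llbracket\bE,\bA\rrbracket_{\mathrm{ps}}\to\bA$ is in $\cT$. Its section $\bA\to\llbracket\bE,\bA\rrbracket_{\mathrm{ps}}$ is therefore in $\cW$. Taking $J\in\cJ_0$ and $I$ to be $\one\sqcup\one\to\bE$ shows that $\llbracket\bE,\bA\rrbracket_{\mathrm{ps}}\to\bA\times\bA$ is a gregarious fibration.
\end{rem}

\begin{thebibliography}{GMSV23}

\bibitem[Bar10]{Bar} C.~Barwick, \emph{On left and right model categories and left and right Bousfield localizations}, Homology Homotopy Appl. \textbf{12} (2010), no.~2, 245--320.

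\bibitem[B\"oh20]{Bohm} G.~B\"ohm, \emph{The Gray monoidal product of double categories}, Appl. Categ. Structures \textbf{28} (2020), 477--515.

\bibitem[Cam20]{Camp} A.~Campbell, \emph{The gregarious model structure for double categories}, talk slides, 2020.

\bibitem[Cis06]{Cis} D.-C.~Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie}, Ast\'erisque \textbf{308} (2006).

\bibitem[Ehr63]{Ehr} C.~Ehresmann, \emph{Cat\'egories structur\'ees}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{80} (1963), 349--426.

\bibitem[FPP08]{FPP} T.~M.~Fiore, S.~Paoli, and D.~Pronk, \emph{Model structures on the category of small double categories}, Algebr. Geom. Topol. \textbf{8} (2008), 1855--1959.

\bibitem[GMSV23]{GMSV} L.~Guetta, L.~Moser, M.~Sarazola, and P.~Verdugo, \emph{Fibrantly-transferred model structures}, arXiv:2301.07801.

\bibitem[GP04]{GP} M.~Grandis and R.~Par\'e, \emph{Adjoint for double categories}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{45} (2004), 193--240.

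\bibitem[Hig71]{Higgins} P.~J.~Higgins, \emph{Notes on categories and groupoids}, Van Nostrand Reinhold, 1971.

\bibitem[Hir03]{Hirsch} P.~S.~Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. \textbf{99}, Amer. Math. Soc., 2003.

\bibitem[Hov99]{Hovey} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. \textbf{63}, Amer. Math. Soc., 1999.

\bibitem[Isa13]{Isaev} V.~Isaev, \emph{On fibrant objects in model categories}, arXiv:1312.4327.

\bibitem[Lac02]{Lack02} S.~Lack, \emph{A Quillen model structure for $2$-categories}, $K$-Theory \textbf{26} (2002), 171--205.

\bibitem[Lac04]{Lack04} S.~Lack, \emph{A Quillen model structure for bicategories}, $K$-Theory \textbf{33} (2004), 185--197.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton Univ. Press, 2009.

\bibitem[MSV23]{whi} L.~Moser, M.~Sarazola, and P.~Verdugo, \emph{A model structure for weakly horizontally invariant double categories}, Algebr. Geom. Topol. \textbf{23} (2023), no.~4; arXiv:2007.00588.

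\bibitem[MSV25]{MSV} L.~Moser, M.~Sarazola, and P.~Verdugo, \emph{Double categorical equivalences}, arXiv:2509.23181.

\bibitem[Qui67]{Quillen} D.~G.~Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. \textbf{43}, Springer, 1967.

\bibitem[Sta12]{Stan} A.~E.~Stanculescu, \emph{Constructing model categories with prescribed fibrant objects}, arXiv:1208.6005.

\end{thebibliography}

\end{document}
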